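# Ekman layers driven by an external flow over a rough bottom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady boundary layer of a rotating fluid that flows with constant velocity $U$ over a non-periodic rough bottom. For a layer driven by small data at the bottom, Dalibard and Gérard-Varet constructed a solution that decays uniformly like $z^{-1/3}$. They left open the case of an external flow. We show that in this case the conclusion is false. For every $0<|U|<1$, and for generic or random bottoms, however small and smooth, no solution obeying the energy inequality converges uniformly to $U$, at any rate. The reason is that the bottom can act as a lens for inertial waves. Convergence does survive in the mean: for every stationary ergodic bottom and every $U$, we construct a solution that converges in the mean to a constant velocity with expectation $U$.

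## 1. Introduction

Rapidly rotating flows lose momentum through a thin layer near the bottom, where viscosity balances the Coriolis force. This paper deals with the structure of that layer when the bottom has irregular bumps of the same size as the layer. In boundary layer variables $y=(x,z)\in\mathbb R^2\times\mathbb R$, the fluid fills
$$\Omega=\{z>\gamma(x)\},$$
with $\gamma$ bounded and Lipschitz. Its velocity solves
$$
u\cdot\nabla u+e\times(u-U)+\nabla p-\Delta u=0,\qquad \operatorname{div}u=0\quad\text{in }\Omega,\qquad u|_{\partial\Omega}=0. \tag{1.1}
$$
Here $e=(0,0,1)$, and the constant horizontal vector $U$ is the velocity of the external flow. Its size is the Reynolds number of the layer. One expects $u\to U$ as $z\to+\infty$. We refer to [9, 5] for the derivation.

For $\gamma=0$, the solution is the Ekman spiral $E(z)$. Identifying horizontal vectors with complex numbers,
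$$E(z)=U\big(1-e^{-(1+i)z/\sqrt2}\big).$$
For periodic $\gamma$ and small $U$, Gérard-Varet [9] constructed a solution that converges exponentially. Without periodicity there is no horizontal Poincaré inequality, and even linear problems are delicate. The Stokes system was treated by Gérard-Varet and Masmoudi [10], and the Stokes–Coriolis system by Dalibard and Prange [6].

The nonlinear step was taken by Dalibard and Gérard-Varet [5]. They considered $U=0$ with a small tangent velocity prescribed on an arbitrary bottom, and obtained a solution with $(1+|z|)^{1/3}u\in H^1_{uloc}$. They pointed out that their method does not reach layers driven by an external flow, because the equation for $u-U$ contains the drift $U\cdot\nabla$.

Our main goal is to show that this limitation belongs to the problem and not to the method. Three remarks will help to place the results.

1. The drift turns the slowly decaying modes of [5] into steady inertial waves. Their linear theory is classical; see Lighthill [14], Cheng and Johnson [3], and the experiments in [15].
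2. Dispersion can focus bounded chirped data. For evolution equations this is the dispersive blow-up of Bona and Saut [1, 2]. We use the same linear effect. Here, however, the problem is steady, the focus is at high Reynolds number, and no uniqueness theorem is available.
3. The condition $|U|<1$ below is the range in which the usual Hardy-type argument (see [7]) gives energy stability of the spiral. The obstruction is therefore unrelated to the instabilities of the spiral.

## 2. Statement of the results

A *solution* is a weak solution of (1.1) whose extension by zero belongs to $H^1_{loc}(\mathbb R^3)$. It is smooth in $\Omega$. We write $u\in H^1_{uloc}$ if its $H^1$ norms on unit balls are bounded. Uniform convergence is measured by
$$m(z)=\sup\{|u(x,z')-U|:\ x\in\mathbb R^2,\ z'\ge z\}.$$
The flow is driven by the geostrophic pressure force $e\times U$. We say that $u$ satisfies the *energy inequality* if, per unit area, its dissipation does not exceed the work of this force:
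$$
\liminf_{z\to\infty}\ \limsup_{R\to\infty}\ \sup_{x_0}\ \frac1{\pi R^2}\int_{|x-x_0|<R}\int_{\gamma(x)}^z\Big(|\nabla u|^2-(e\times U)\cdot u\Big)\le0. \tag{2.1}
$$
This says that no energy is supplied from $z=+\infty$. The spiral and the periodic layers of [9] satisfy it with equality.

We consider two families of bottoms.

* **Generic bottoms.** Fix $k\ge1$ and $\delta>0$. The ball $\mathcal B=\{\gamma:\max_{j\le k}\|\nabla^j\gamma\|_\infty\le\delta\}$ is a compact metric space for locally uniform convergence. *Typical* means belonging to a suitable dense $G_\delta$ subset.
* **Random bottoms.** Let $\gamma=\sum_{j\in\mathbb Z^2}\eta_j\beta(\cdot-j)$, where $\beta\in C_c^\infty$ and $\sum_j\beta(\cdot-j)=1$. The heights $\eta_j$ are bounded, independent and identically distributed, and the support of their law contains an interval. *Typical* means almost every.

In both cases the set of typical bottoms will not depend on $U$.

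**Theorem 1.** *Let $\gamma$ be a typical bottom of either family, and let $0<|U|<1$.*

*(a) No solution $u\in H^1_{uloc}$ of (1.1) satisfies both the energy inequality and $m(z)\to0$.*

*(b) No solution $u\in H^1_{uloc}$ satisfies $\int^\infty m(z)^4dz<\infty$. In particular, none satisfies $(1+|z|)^{1/3}(u-U)\in H^1_{uloc}$.*

*(c) If some solution $u\in H^1_{uloc}$ satisfies $m(z)\to0$, then there is a smooth periodic bottom, a limit of translates of $\gamma$, with two different solutions in this class.*

By (b), the theorem of [5] has no analogue for an external flow. By (c), no slower rate of uniform convergence restores well-posedness.

Theorem 1 follows from a quantitative statement about a single patch of roughness. For compactly supported $\gamma$, we say that $u$ has *finite energy* if $\nabla(u-E(z-\gamma))\in L^2(\Omega)$.

**Theorem 2.** *Let $0<|U|<1$. There are $A\in C_c^\infty(\mathbb R^2)$, $\Sigma\in C^\infty(\mathbb R^2)$ and $\varepsilon_0,c_0>0$, depending only on $U$, with the following property. Set*
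$$\gamma_{h,L}(x)=h\,A(x/L^2)\cos\big(L\,\Sigma(x/L^2)\big).$$
*Let $0<h\le\varepsilon_0$, $M\ge1$ and $L\ge L_0(U,h,M)$. Assume that*
$$\operatorname{supp}\gamma\subset\{|x|\le ML^2\},\qquad \|\gamma-\gamma_{h,L}\|_{W^{5,\infty}}\le M/L. \tag{2.2}$$
*Then every finite energy solution with $|u|\le M$ and $m(M)\le\varepsilon_0$ satisfies*
$$m(L^3/2)\ge c_0h .$$

The bottom $\gamma_{h,L}$ is a Fresnel lens of height $h$, wavelength $L$ and diameter $L^2$. Its slope tends to zero as $L\to\infty$, yet it creates a disturbance of fixed size arbitrarily far from the wall.

Such foci occupy little volume, so it is natural to look for convergence in the mean. This requires no smallness.

**Theorem 3.** *Let $\gamma$ be a stationary ergodic random function whose $W^{1,\infty}$ norm is bounded by a constant. Let $U$ be any horizontal vector. There is a random pair $(\gamma,u)$, stationary under horizontal translations, such that $\gamma$ has the given law, $u$ almost surely solves (1.1), and*
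$$\mathbb E\int_{\gamma(0)}^\infty|\nabla u(0,z)|^2dz<\infty,\qquad \lim_{Z\to\infty}\frac1Z\int_Z^{2Z}\mathbb E|u(0,z)-U_\infty|\,dz=0 .$$
*Here $U_\infty$ is a horizontal random vector, invariant under translations, and $\mathbb EU_\infty=U$.*

Two questions remain open. Theorem 1 does not exclude slowly converging solutions that violate (2.1). In Theorem 3, we do not know whether $U_\infty=U$ almost surely, because the pair $(\gamma,u)$ need not be ergodic. A similar gap between the existence of a limit and its identification occurs for plane exterior flows [12].

Let us explain the mechanism behind Theorem 2. In [5], a horizontal Fourier mode of low frequency $\xi$ decays like $e^{-|\xi|^3z}$. With the drift, this factor becomes
$$\exp\big(-|\xi|^3z-i|\xi|\,(U\cdot\xi)\,z\big).$$
A bottom of height $h$ and wavelength $L$ emits waves of amplitude $h/L$. They survive up to height $L^3$, and by then they have moved horizontally by $L^2$. A patch of diameter $L^2$ can therefore be focused on a spot of diameter $L$. This multiplies the amplitude by $L$.

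The difficulty is nonlinear. The Reynolds number at the focus is of order $hL\to\infty$, so viscosity cannot control the quadratic term. Moreover, we must exclude *every* solution, and not only construct one. Our main tool is that steady inertial waves always carry energy downstream. We turn this into a weighted estimate in which the streamwise variable plays the role of time. The estimate is a relative of Kato's smoothing effect [11], and its main constants do not rely on viscosity.

The paper is organized as follows.

* Section 3 proves the positivity of the energy flux for the Oseen–Coriolis system, up to an explicit nonlocal remainder.
* Section 4 constructs the focusing wave and proves Theorem 2. The nonlinear remainder is controlled by descending from large scales, in the spirit of [13].
* Section 5 proves Theorem 1, by extracting from a solution over a typical bottom a finite energy solution over a single lens.
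* Section 6 proves Theorem 3.

In Sections 3–5 we rotate the axes so that $U=\alpha e_1$, with $0<\alpha<1$. We fix a smooth $\theta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. The index $h$ on a vector or an operator denotes its horizontal part, and $\nabla_h^\perp=(-\partial_2,\partial_1)$.

## 3. Oseen–Coriolis equations with source

We consider in $\mathbb R^3$
$$\alpha\partial_1w+e\times w+\nabla q=F,\qquad\operatorname{div}w=0. \tag{3.1}$$
A hat denotes the Fourier transform, with variable $k$. A check denotes the transform in $(x_2,z)$ only. We write $P_\kappa$ for the multiplier $\mathbf 1_{|k_3|>\kappa}$. In Sections 3 and 4, the constants $C,c>0$ depend only on $\alpha$.

### 3.1. Positivity of the energy flux

For $k_3\neq0$, define $\mu>0$ and $\sigma\in\mathbb R$ by
$$\mu^2-\sigma^2=k_2^2,\qquad \alpha\mu\sigma=k_3 .$$
Then $\mu\ge\max(|k_2|,|\sigma|)$ and $\mu\simeq|k_2|+|k_3|^{1/2}$. Set
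$$\widehat{\mathcal K_0F}=\frac{(k_2/\mu)k_1\hat F_1+\mu\hat F_2+i\sigma\hat F_3}{k_1^2+\mu^2},\qquad \mathcal K=(1-P_1)\mathcal K_0 .$$
Integrals of $|\mathcal KF|^2$ over $(x_2,z)$ are defined in $[0,\infty]$ by Plancherel's formula.

**Lemma 1.** *Let (3.1) hold with $w\in L^6$ and $\nabla w,F\in L^2$.*

*(i) We have $w\in L^\infty_zL^2_x\cap L^4$, and $P_\kappa w\to w$ in $L^\infty_zL^2_x$ as $\kappa\to0$.*

*(ii) Let $\phi=\phi(x_1)$ be bounded and Lipschitz, with $\chi=-\phi'\ge0$. Then for all $\kappa>0$,*
$$\frac\alpha4\int\chi|P_\kappa w|^2\le\int\phi\,F\cdot P_\kappa w+C\int\chi|\mathcal KF|^2+C\|\chi\|_\infty\big(\|F\|_2^2+\|\nabla w\|_2^2\big).$$

*Proof.* Put $N=F-\alpha\partial_1w\in L^2$, so that $e\times w+\nabla q=N$.

(i) Taking the curl gives $|k_3||\hat w|\le|k||\hat N|$. Hence $(|k|^2+k_3^2/|k|^2)|\hat w|^2$ is integrable. Moreover,
$$\int_{\mathbb R}\frac{dk_3}{|k|^2+k_3^2/|k|^2}\le\int_{\mathbb R}\Big(\frac{|k_h|^2}{|k_h|^4+k_3^2}+\frac1{1+k_3^2}\Big)dk_3=2\pi .$$
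Thus $\hat w\in L^2_{k_h}L^1_{k_3}$, which gives both claims about $L^\infty_zL^2_x$. The $L^4$ bound follows from Ladyzhenskaya's inequality on horizontal planes.

(ii) Define the function $\hat q$ almost everywhere by $ik\hat q=\hat N-e\times\hat w$. Then $P_\kappa w$ and $P_\kappa q$ belong to $H^1$. Testing (3.1) with $\phi P_\kappa w$ gives
$$\int\chi\Big(\frac\alpha2|P_\kappa w|^2+P_\kappa q\,P_\kappa w_1\Big)=\int\phi\,F\cdot P_\kappa w. \tag{3.2}$$
We must bound the pressure term from below.

We have $w_1=N_2-\partial_2q$ and $w_2=\partial_1q-N_1$. Insert these into the definition of $N$. With $\tilde F=F+\alpha\partial_1(e\times N)$, we get
$$N_1=\tilde F_1+\alpha\partial_1\partial_2q,\qquad N_2=\tilde F_2-\alpha\partial_1^2q .$$
We also have $-\partial_zw_3=\partial_1N_2-\partial_2N_1$ and $\partial_zq=\tilde F_3-\alpha\partial_1w_3$. Therefore
$$(\partial_z^2+\alpha^2\partial_1^2\Delta_h)q=\alpha\partial_1(\partial_1\tilde F_2-\partial_2\tilde F_1)+\partial_z\tilde F_3 .$$
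The symbol on the left factors as $\alpha^2(k_1^2-\sigma^2)(k_1^2+\mu^2)$. Divide by $\alpha(k_1^2+\mu^2)$ and substitute in the formula for $N_2$. We obtain
$$\check N_2=\alpha\sigma^2\check q+\mu\check R,\qquad R=\mathcal K_0\tilde F .$$
Since $\check w_1=\check N_2-ik_2\check q$, it follows that
$$
\begin{aligned}
\operatorname{Re}(\check q\,\overline{\check w_1})=\operatorname{Re}(\check q\,\overline{\check N_2})
&\ge\alpha\sigma^2|\check q|^2-\frac\alpha8(\sigma^2+k_2^2)|\check q|^2-\frac2\alpha|\check R|^2\\
&\ge-\frac\alpha4|\check w_1|^2-\frac\alpha4|\check N_2|^2-\frac2\alpha|\check R|^2 .
\end{aligned}
$$
Finally, the multipliers $\mathcal K_0\partial_1$ and $P_1\mathcal K_0$ are bounded, so $\|R-\mathcal KF\|_2\le C(\|F\|_2+\|N\|_2)$. Inserting these bounds in (3.2) proves (ii). ∎

### 3.2. Weighted estimates

Let $1\le L\le\ell$ and $\rho(s)=\ell+|s|$. Define
$$
\chi_\ell(s)=\begin{cases}\ell^{1/2}\rho^{-3/2},&s\ge0,\\[2pt] (\ell\rho)^{-1/2}\big(1+\frac{|s|}{\ell L}\big)^{-1},&s\le0,\end{cases}
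\qquad \phi_\ell(s)=1+\int_s^\infty\chi_\ell ,
$$
and set $[w]_\ell^2=\int\chi_\ell(x_1)|w|^2$. Directly from the definitions,
$$\ell^{1/2}\rho^{-3/2}\le\chi_\ell\le(\ell\rho)^{-1/2}\le\ell^{-1},\qquad 1\le\phi_\ell\le C\min(\rho/\ell,L)^{1/2}, \tag{3.3}$$
$$\phi_\ell\le C\rho\chi_\ell\quad\text{on }[-6L^2,0]. \tag{3.4}$$
Also, $\ell^{-1/2}\chi_\ell(s)$ is continuous and nonincreasing in $\ell$. We write $\|G(s)\|_p$ for the $L^p$ norm of $G$ on the plane $x_1=s$.

**Lemma 2.** *For matrix fields $G\in L^2$ and vector fields $g\in L^2$,*

*(a) $[\mathcal K\operatorname{div}G]_\ell^2\le C\ell^{-1}\|G\|_2^2$;*

*(b) $[\mathcal Kg]_\ell^2\le C\ell^{-1/2}\|(1+|z|)g\|_2^2$;*

*(c) $[\mathcal K\operatorname{div}G]_\ell\le C[G]_\ell+C\ell^{-1}\int\rho^{-3/2}\|G(s)\|_1\,ds$.*

*(d) Suppose that $f=0$ for $|x_1|\le\alpha L$, that $\|f(s)\|_2\le L^{5/2}s^{-2}$, and that $\|f(s)\|_1\le L^3|s|^{-1}$. Then $[\mathcal Kf]_\ell^2\le CL^3$.*

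The proof is in Appendix A.

## 4. Proof of Theorem 2

Constants $C_*$ may depend on $\alpha$ and $M$, but not on $L$ or $\ell$. We choose $\varepsilon_0$ small in terms of $\alpha$, and we choose $L$ large last. Increasing $M$ weakens the hypotheses, so we may assume $M\ge4$ and $e^{-M/2}\le\varepsilon_0$. We may also assume $|\gamma|\le1$.

### 4.1. Construction of the focusing wave

Let $\mathcal T=\alpha\partial_1-\Delta$. For a scalar function $\Theta$, set
$$b=\big(\nabla_h^\perp\partial_z\Theta-\nabla_h\partial_z\mathcal T\Theta,\ \Delta_h\mathcal T\Theta\big),\qquad \bar p=\partial_z(1+\mathcal T^2)\Theta .$$
A direct computation gives $\operatorname{div}b=0$ and
$$\mathcal Tb+b\cdot\nabla b+e\times b+\nabla\bar p=f,\qquad f:=\big((\partial_z^2+\mathcal T^2\Delta)\Theta\big)e+b\cdot\nabla b. \tag{4.1}$$

Let $\omega(\xi)=\alpha|\xi|\xi_1$. Then $\nabla\omega(e_1)=2\alpha e_1$ and $\nabla^2\omega(e_1)=\operatorname{diag}(2\alpha,\alpha)$. So $-\nabla\omega$ maps a small disc around $e_1$ diffeomorphically onto an open subset of $\{-3\alpha<Y_1<-\alpha\}$. Call its inverse $\xi(Y)$. Fix a smooth real function $a$, compactly supported in this disc and equal to $1$ near $e_1$.

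We use the variables
$$x=LX,\qquad z=L^3-L^2t,$$
so that $t\le2L$ when $z\ge-1$. With $\xi=\xi(X/t)$, put
$$S=X\cdot\xi+t\,\omega(\xi),\qquad \mathcal A=\frac{\theta(t)}t\,a(\xi)\,e^{t|\xi|^3/L},\qquad \Theta=hL^3\mathcal A\cos S .$$
Let $\mathcal C$ be the support of $\Theta$ in $\{z\ge-1\}$. On $\mathcal C$ we have $|x_1|\simeq Lt$ and $-6L^2\le x_1\le-\alpha L$. The section of $\mathcal C$ by the plane $x_1=s$ has area at most $CLs^2$.

**Lemma 3.** *On $\mathcal C$,*
$$b=h\mathcal A\,\omega(\xi)\big(\xi^\perp\cos S,\ |\xi|\sin S\big)+O(ht^{-2}), \tag{4.2}$$
$$|b|\le\frac{ChL}{|x_1|},\qquad|\nabla b|\le\frac{Ch}{|x_1|},\qquad|f|\le\frac{ChL^2}{|x_1|^3}. \tag{4.3}$$

*Proof.* We have $\nabla_XS=\xi$ and $\partial_tS=\omega(\xi)$. Both are homogeneous of degree $0$ in $(t,X)$. The derivatives of $\mathcal A$ of order $j$ in $(t,X)$ are $O(t^{-1-j})$. In the definition of $b$, the leading operators are $-L^{-3}\nabla_X^\perp\partial_t$ and $L^{-3}\alpha\partial_{X_1}\Delta_X$. The others carry an extra factor $L^{-1}\le2/t$. This gives (4.2), with a remainder whose $(t,X)$ derivatives obey the same bound. It also gives the first two bounds in (4.3).

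By (4.2), $\xi\cdot b_h=O(ht^{-2})$. Hence
$$b\cdot\nabla b=L^{-1}b_h\cdot\nabla_Xb-L^{-2}b_3\partial_tb=O(h^2L^{-1}t^{-3}).$$
Next,
$$L^4(\partial_z^2+\mathcal T^2\Delta)=\big(\partial_t^2+\alpha^2\partial_{X_1}^2\Delta_X\big)-2\alpha L^{-1}\partial_{X_1}\Delta_X^2+L^{-2}\mathcal R,$$
where $\mathcal R$ has bounded constant coefficients. The first operator has the polynomial symbol $\omega(\xi)^2-\tau^2$. This symbol vanishes at $(\partial_tS,\nabla_XS)$, and its gradient there is $V=-2\omega\,(1,X/t)$. Since $\omega$ is constant along rays, $\operatorname{div}V=-4\omega/t$. Leibniz's rule shows that the first operator maps $\mathcal Ae^{iS}$ to
$$-i\Big(V\cdot\nabla_{t,X}\mathcal A+\tfrac12(\operatorname{div}V)\mathcal A\Big)e^{iS}+O(t^{-3})=2iL^{-1}\omega|\xi|^3\mathcal Ae^{iS}+O(t^{-3}).$$
The second operator gives $-2iL^{-1}\omega|\xi|^3\mathcal Ae^{iS}+O(t^{-3})$, and the third gives $O(t^{-3})$. Therefore $f=O(hL^{-1}t^{-3})$, which is the last bound in (4.3). ∎

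We now define the lens by
$$A(Y)=-|\xi|^2a(\xi)e^{|\xi|^3},\qquad\Sigma(Y)=Y\cdot\xi+\omega(\xi),\qquad\xi=\xi(Y),$$
with $\Sigma$ extended smoothly outside a neighbourhood of $\operatorname{supp}A$. The level $z=0$ corresponds to $t=L$. Hence $\gamma_0:=\Delta_h\Theta|_{z=0}$ differs from $\gamma_{h,L}$ by $O(1/L)$ in $W^{5,\infty}$.

### 4.2. Construction of the boundary correction

For a horizontal field $\nu$, let $\mathcal V[\nu]=(\partial_z\nu,-\operatorname{div}_h\nu)$. This field is divergence free. Choose
$$\nu=\int_0^zb_h\,dz'+\nabla_h\Delta\Theta|_{z=0}+(\gamma-\gamma_0)U .$$
Since $b_3|_{z=0}=U\cdot\nabla\gamma_0-\Delta_h\Delta\Theta|_{z=0}$, we have $\mathcal V[\nu]=b-(U\cdot\nabla\gamma)e$. For $-1\le z\le2$, the field $\nu$ and its derivatives up to order three are bounded by $C_*/L$.

The approximate solution is
$$\bar u=\mathcal V\Big[\int_0^{z-\gamma}E+\theta(z)\nu\Big]=E(z-\gamma)+b+r,$$
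where
$$r=\big((E(z-\gamma)-U)\cdot\nabla\gamma\big)e-\mathcal V[(1-\theta)\nu].$$
It is divergence free and vanishes on $\partial\Omega$. By (4.1) and the equation $e\times(E-U)=E''$,
$$\bar u\cdot\nabla\bar u+e\times(\bar u-U)+\nabla\bar p-\Delta\bar u=f+f' .$$
Each term of $f'$ either contains $r$, or is the product of a derivative of $E-U$ (possibly of order zero) with $b$, $\nabla b$ or a derivative of $\gamma$. Consequently
$$|r|+|\nabla r|+|\nabla^2r|+|f'|\le C_*L^{-1}e^{-z/2}\,\mathbf 1_{|x|\le C_*L^2}. \tag{4.4}$$

### 4.3. Reduction to the whole space

Let $u$ be as in Theorem 2. Put $w=u-\bar u$ and $q=p-\bar p$. Then $\nabla w\in L^2(\Omega)$, $w|_{\partial\Omega}=0$, and
$$|w|\le C_*\ \text{ in }\Omega,\qquad |w|\le C\varepsilon_0\le1\ \text{ for }z\ge M .$$
In $\Omega$, equation (3.1) holds with
$$F=\Delta w-(u-U)\cdot\nabla w-w\cdot\nabla\bar u-f-f' . \tag{4.5}$$
Set $\mathcal N^2=\|\nabla w\|_{L^2(\Omega)}^2+L^3$. By (4.3), $\|\nabla b\|_2^2+\|f\|_2^2\le CL^3$. Together with Hardy's inequality in $z$ and (4.4), this bounds every term of (4.5) except $\Delta w$ by $C_*\mathcal N$ in $L^2$.

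We apply the local $H^2$ estimates for the Stokes system [8, Chapter IV] on a covering by balls of fixed size, and we sum. On an interior ball we subtract the mean of $w$; the resulting constant Coriolis force is absorbed in the pressure. Near the boundary we use Poincaré's inequality. This yields
$$\|\nabla^2w\|_{L^2(\Omega)}+\|\nabla q\|_{L^2(\Omega\cap\{z<4\})}\le C_*\mathcal N .$$

For $-2<z<\gamma(x)$, set $w=0$ and $q(x,z)=q(x,2\gamma(x)-z)$. Then reflect across $z=-2$, evenly for $w_h$ and $q$, and oddly for $w_3$. System (3.1) is invariant under this reflection. We obtain a solution of (3.1) in $\mathbb R^3$ with $\|F\|_2\le C_*\mathcal N$. It belongs to $L^6$, since $\nabla w\in L^2$ and $w$ vanishes on a slab.

Define
$$G=-\theta(z-M)\,(w\otimes w+w\otimes b+b\otimes w),\qquad G'=\theta(z-M)\nabla w$$
in $\Omega$. Extend $G$, $G'$, $b$ and $f$ by zero to $-2<z<\gamma$, and then by reflection. We write
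$$F=\operatorname{div}(G+G')-f+g,\qquad\text{where}\quad\|(1+|z|)g\|_2\le C_*\mathcal N. \tag{4.6}$$
For $-2<z<M+2$, the bound on $g$ follows from the preceding estimates. Above this level, $g=-a'\cdot\nabla w-w\cdot\nabla a'-f'$ with $a'=E(z-\gamma)-U+r$, and $a'$ decays exponentially. By Lemma 1(i), $G\in L^2$.

### 4.4. Main estimate

**Proposition 1.** *The quantities $W_\ell=\ell^{-3}[w]_\ell^2$ are finite. There is $C_1=C_1(\alpha)$ such that, for $L$ large,*
$$W_\ell\le C_1(W_\ell^2+h)\quad\text{for all }\ell\ge L,\qquad W_L\le C_1(W_L^2+h^2).$$

*Proof.* We apply Lemma 1(ii) with $\phi=\phi_\ell$ and $\chi=\chi_\ell$.

*Step 1. The limit $\kappa\to0$.* By (4.6) and Lemma 2(a), (b), the quantity $[\mathcal KF]_\ell$ is finite. Moreover,
$$\int\phi F\cdot P_\kappa w=-\int(G+G'):\nabla(\phi P_\kappa w)+\int\phi\,(g-f)\cdot P_\kappa w .$$
By Lemma 1(i), the right side is $O(1+[P_\kappa w]_\ell)$ as $\kappa\to0$. Hence $[P_\kappa w]_\ell$ stays bounded. It follows that $[w]_\ell<\infty$ and $[w-P_\kappa w]_\ell\to0$. Passing to the limit,
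$$\frac\alpha4[w]_\ell^2\le I+C[\mathcal KF]_\ell^2+C_*L^{-1}\mathcal N^2, \tag{4.7}$$
where $I=-\int(G+G'):\nabla(\phi w)+\int\phi(g-f)\cdot w$.

Let $\zeta_R$ be a standard cutoff at radius $R$. Since $w\in L^6$, we have $\|\,|w|\nabla\zeta_R\|_2\to0$. Thus $I=\lim_{R\to\infty}\int\zeta_R\phi F\cdot w$. We insert (4.5) and integrate by parts. The cutoff errors vanish because $\nabla w$ and $|u-U||w|$ belong to $L^2$. We find
$$\frac I2=\int_\Omega\Big(-\phi|\nabla w|^2+\chi\,w\cdot\partial_1w-\frac\chi2(u_1-\alpha)|w|^2-\phi\,(w\cdot\nabla\bar u+f+f')\cdot w\Big). \tag{4.8}$$

*Step 2. Estimate of $I$.* By (3.3), and by Poincaré's inequality below $z=M$, the second and third terms in (4.8) contribute at most
$$\Big(\frac\alpha{64}+\varepsilon_0\Big)[w]_\ell^2+C_*L^{-1}\mathcal N^2 .$$
On each vertical line, $|w_3||w_h|\le\frac12(z-\gamma)\int|\partial_zw|^2dz$. Also $\frac12\int_0^\infty s|E'(s)|\,ds=\alpha$. Hence
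$$\int|w_3\,E'(z-\gamma)\cdot w|\,dz\le\alpha\int|\partial_zw|^2dz. \tag{4.9}$$
The rest of $\nabla(E(z-\gamma)+r)$ is bounded by $C_*L^{-1}e^{-z/2}$. Since $\phi\le CL^{1/2}$, it contributes at most $C_*L^{-1/2}\mathcal N^2$. By (4.4) and Hardy's inequality,
$$\int_\Omega\phi|f'||w|\le\frac{1-\alpha}2\int_\Omega\phi|\nabla w|^2+C_*L^{5/2}.$$

On $\mathcal C$, (3.3) and (3.4) give $\phi^2/\chi\le C\rho^{3/2}\ell^{-1/2}$. From (4.3),
$$\|b(s)\|_2^2\le Ch^2L^3,\quad\|\nabla b(s)\|_1\le ChL|s|,\quad\|f(s)\|_2\le\frac{ChL^{5/2}}{s^2},\quad\|f(s)\|_1\le\frac{ChL^3}{|s|}. \tag{4.10}$$
Therefore
$$\int_\Omega\phi|f||w|\le\frac\alpha{64}[w]_\ell^2+Ch^2L^5\ell^{-1/2}\int_{\alpha L}^\infty\frac{(\ell+s)^{3/2}}{s^4}ds\le\frac\alpha{64}[w]_\ell^2+Ch^2\ell L^2 .$$

There remains $\int_\Omega\phi|\nabla b||w|^2$. Where $|x_1|\ge\alpha\ell$, we have $\phi|\nabla b|\le Ch\chi$ by (3.4) and (4.3). This region contributes at most $Ch[w]_\ell^2$. The region $\mathcal C\cap\{|x_1|<\alpha\ell\}$ is empty when $\ell=L$. For $\ell>L$ we have $\phi\le C$ there. Using $|w|\le1$ above $z=M$ and Poincaré's inequality below, its contribution is at most $ChL\ell^2+C_*L^{-1}\mathcal N^2$.

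*Step 3. Estimate of the nonlocal remainder.* We have $|G|\le C\varepsilon_0|w|$. By (3.3) and (4.10),
$$\int\rho^{-3/2}\|G(s)\|_1ds\le C\ell^{-1/2}\big([w]_\ell^2+h^2L^3\big).$$
Apply Lemma 2(a) to $G'$, (b) to $g$, (c) to $G$ and (d) to $f$. This gives
$$[\mathcal KF]_\ell^2\le C\varepsilon_0^2[w]_\ell^2+C\ell^{-3}[w]_\ell^4+Ch^2L^3+C_*L^{-1/2}\mathcal N^2 .$$

We collect these bounds in (4.7). For $\varepsilon_0$ small,
$$c[w]_\ell^2+(1-\alpha)\|\nabla w\|_{L^2(\Omega)}^2\le C\ell^{-3}[w]_\ell^4+C\big(h^2+h\mathbf 1_{\ell>L}\big)\ell^3+C_*L^{-1/2}\mathcal N^2 .$$
Taking $L$ so large that $C_*L^{-1/2}\le\min(1-\alpha,h^2)$ proves the proposition. ∎

### 4.5. Conclusion

The function $\ell\mapsto W_\ell$ is continuous. It tends to $0$ at infinity, because $[w]_\ell^2\le(\ell/L)^{1/2}[w]_L^2$. If $4C_1^2\varepsilon_0<1$, Proposition 1 forbids the value $W_\ell=2C_1h$. Hence $W_L<2C_1h$. The second inequality of the proposition then gives
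$$[w]_L^2\le2C_1h^2L^3 .$$

For $2\le T\le L/4$, consider the part of $\mathcal C$ where $T\le t\le2T$ and $a(\xi)=1$. It lies above $z=L^3/2$ and has volume at least $cL^4T^3$. On it, $\chi_L\ge cL^{-1}T^{-1/2}$. So it contains a point where $|w|\le ChT^{-5/4}$. At this point, (4.2) and (4.4) give
$$|u-U|\ge chT^{-1}-ChT^{-5/4}-C_*e^{-L^3/4}.$$
We fix $T$ large in terms of $\alpha$, and then take $L$ large. Theorem 2 follows. ∎

## 5. Proof of Theorem 1

### 5.1. Typical bottoms contain lenses

**Lemma 4.** *Let $\gamma$ be typical and let $h>0$ be small enough. There are $\Lambda\ge1$ and $z_*\in\mathbb R$ with the following property. For every $L\ge1$, some smooth $\gamma_L$ satisfies (2.2) with $M=\Lambda$, and its periodization*
$$\gamma_L^n=\sum_{j\in\mathbb Z^2}\gamma_L(\cdot-nj)$$
*is a locally uniform limit of translates of $\gamma-z_*$ for all large integers $n$.*

*Proof.* Compactly supported functions are dense in $\mathcal B$: multiply by $1-\epsilon$ and by a slowly varying cutoff. The sum of two elements of $\mathcal B$ with disjoint supports lies in $\mathcal B$. Hence, for every nonempty open set $O\subset\mathcal B$, the functions with a translate in $O$ form a dense open set. By Baire's theorem, the functions with a dense orbit form a dense $G_\delta$. For these we take $\gamma_L=\gamma_{h,L}$ and $z_*=0$.

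In the random case, almost surely every finite pattern of heights in the support of the law occurs somewhere, to any precision. Let $z_*$ be the centre of an interval contained in this support. Take $\gamma_L=\sum_j\gamma_{h,L}(j)\beta(\cdot-j)$. Since $\nabla\gamma_{h,L}=O(1/L)$ in $W^{4,\infty}$ and $\sum_j\beta(\cdot-j)=1$, this function satisfies (2.2). ∎

After a vertical shift we assume $z_*=0$. We fix $h\le\varepsilon_0$ small. Suppose that $u\in H^1_{uloc}$ is a solution over $\gamma$ with $m(z)\to0$.

By local compactness, translates of $u$ converge to a solution $u^n$ over $\gamma_L^n$. This solution has the same $H^1_{uloc}$ bound and satisfies $|u^n-U|\le m(z)$. If $u$ satisfies (2.1), so does $u^n$, by lower semicontinuity.

The bottoms $\gamma_L^n$ are bounded in $W^{5,\infty}$. By Stokes regularity, $u^n$ and $\nabla p^n$ are therefore bounded in $W^{2,\infty}$ and $W^{1,\infty}$ respectively, uniformly in $L$ and $n$. Choose $M\ge\Lambda$ such that $|u^n|\le M$ and $m(M)\le\varepsilon_0$. Then fix $L\ge L_0$ so large that $\|\gamma_L\|_{W^{2,\infty}}\le Ch\le1$ and
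$$m(L^3/2)<c_0h. \tag{5.1}$$

### 5.2. Mean energy balance

We fix $n$ and drop it from the notation. For a bounded function on $\mathbb R^2$, let $\langle\cdot\rangle$ be the limit of its averages over the discs $\{|x|<R\}$, $R\in\mathbb N$, along a fixed free ultrafilter. This mean vanishes on horizontal derivatives of bounded Lipschitz functions.

The field $u-U$ solves a linear Stokes system with bounded smooth coefficients. Interior estimates give, for large $z$,
$$|\nabla^j(u-U)|+|\nabla^{j+1}p|\le C_j\,m(z-1),\qquad j\ge0. \tag{5.2}$$
Since $\partial_z\nabla_hp=\nabla_h\partial_zp$, the mean $\langle\nabla_hp\rangle$ does not depend on $z>1$. By (5.2), it is zero.

Let $\nu=\int_\gamma^zu_h\,dz'$, so that $u=\mathcal V[\nu]$. Then
$$u\cdot\nabla p=\partial_z(\nu\cdot\nabla_hp)-\operatorname{div}_h(\nu\,\partial_zp). \tag{5.3}$$
Thus $J(z)=\langle\nu\cdot\nabla_hp\rangle(z)$ is the mean upward flux of pressure work.

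**Lemma 5.** *We have $\limsup_{z\to\infty}J(z)\ge0$ in each of the following cases: (a) $u$ satisfies (2.1); (b) $\int^\infty m^4<\infty$; (c) $u$ is periodic in $x$.*

The proof is in Appendix B.

Assume that the conclusion of Lemma 5 holds. We compare $u$ with
$$\tilde u=\mathcal V\Big[\int_0^{z-(1-\theta(z))\gamma_L^n}E\Big].$$
This field vanishes on the bottom and equals $E(z)$ for $z\ge2$. Its residual $\tilde f$ in (1.1), with zero pressure, is bounded. It vanishes unless $z\le2$ and $x\in\operatorname{supp}\gamma_L^n$. Also, $\nabla\tilde u$ differs from $E'(z-\gamma_L^n)\otimes e$ by at most $Che^{-z/2}$, with $C=C(\alpha)$.

Multiply the equation for $w=u-\tilde u$ by $w$, integrate up to height $z\ge2$, and take the mean. Identity (5.3) also holds for $w$, with potential $\nu-\int_0^zE$ at height $z$. Since $\langle\nabla_hp\rangle=0$, the pressure term is again $J(z)$. By (5.2), the other boundary terms tend to zero. Hence, as $z\to\infty$,
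$$\Big\langle\int^z|\nabla w|^2\Big\rangle=-\Big\langle\int^z(w\cdot\nabla\tilde u+\tilde f)\cdot w\Big\rangle-J(z)+o(1).$$
By (4.9), the quadratic term is absorbed when $\alpha+Ch<1$. The residual is supported on a set of horizontal density at most $C_Ln^{-2}$. Letting $z\to\infty$ along a suitable sequence, we obtain for every height $z_0$
$$\Big\langle\int^{z_0}|\nabla w|^2\Big\rangle\le C_Ln^{-2}, \tag{5.4}$$
with $C_L$ independent of $n$ and $z_0$.

### 5.3. Conclusion

Take $z_0=n$ in (5.4). Above at least one period cell, the integral of $|\nabla w|^2$ up to height $n$ is at most $C_L+1$. Translate this cell to the origin and let $n\to\infty$. A subsequence converges to a finite energy solution over the single lens $\gamma_L$, with $|u|\le M$ and $|u-U|\le m(z)$. In view of (5.1), this contradicts Theorem 2.

Statements (a) and (b) of Theorem 1 now follow from the corresponding cases of Lemma 5. For the last claim in (b), note that the weighted bound implies $m(z)\le Cz^{-1/3}$ by interior estimates.

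For (c), suppose that each $\gamma_L^n$ has only one solution in $H^1_{uloc}$ converging uniformly to $U$. Then $u^n$ coincides with its translates by $n\mathbb Z^2$. Case (c) of Lemma 5 leads to the same contradiction. ∎

## 6. Proof of Theorem 3

After a vertical shift, $-H\le\gamma\le0$ for a constant $H$. Constants now depend on $U$ and on the $W^{1,\infty}$ bound of $\gamma$.

*Step 1. Construction.* We periodize, as in the theory of homogeneous statistical solutions [16]. Fix a realization of $\gamma$ whose empirical laws converge, which is possible by the ergodic theorem. Cut it off within unit distance of the boundary of $[0,n]^2$, and extend it periodically. Call the result $\gamma^n$.

In the slab $\gamma^n<z<n$ there is a periodic solution $(u^n,p^n)$ of (1.1), with $u^n=U$ at $z=n$, such that
$$n^{-2}\int_{[0,n]^2}\int|\nabla u^n|^2\le C. \tag{6.1}$$
This is the Leray–Hopf construction [8, Chapter IX], with the extension $U-\operatorname{curl}(\vartheta\,z\,U\times e)$. Here $\vartheta$ is Hopf's cutoff near the bottom, chosen so that the curl is at most $\epsilon/\operatorname{dist}(\cdot,\partial\Omega)$. Hardy's inequality absorbs the trilinear term, and the Coriolis term is skew-symmetric. The residual is supported near the bottom and has bounded $H^{-1}$ norm per unit area. This gives (6.1).

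Extend $u^n$ by $0$ below the slab and by $U$ above it. Translate $(\gamma^n,u^n)$ by a uniformly distributed point of $[0,n]^2$. The resulting laws are stationary. By (6.1) and Rellich's theorem, they are tight in $C_{loc}\times L^2_{loc}$. Any limit is stationary, has the prescribed first marginal, and is carried by solutions of (1.1).

By lower semicontinuity, $d(z)=\mathbb E|\nabla u(0,z)|^2$ is integrable. Consequently
$$\mathbb E|u(0,z)|^2\le\Big(\int_{-H}^z\sqrt d\Big)^2=o(z). \tag{6.2}$$

*Step 2. The limit at large scales.* Put $\Pi=u\otimes u-\nabla u$. For $z>0$, the curl of (1.1) reads
$$\partial_zu=\operatorname{curl}\operatorname{div}\Pi. \tag{6.3}$$
Equivalently, $Y=u-e\times\operatorname{div}\Pi$ satisfies $\partial_zY=\nabla_h\times\operatorname{div}\Pi$.

Let $K(x)$ and $k(z)$ be smooth even probability densities supported in the unit ball. Let $K_r,k_r$ be their dilates at scale $r\ge3$. A subscript $r$ on a field denotes convolution with $K_rk_r$. Test the equation for $Y$ with $K_r(x)\psi(z)$, where $\psi$ has compact support and $\psi'=k(z-2)-k_r(z-2r)$. After moving both derivatives from $\Pi$ to the test function,
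$$\mathbb E\Big|Y_r(0,2r)-\iint K_r(x)k(z-2)Y\Big|\le\frac C{r^2}\int_1^{3r}\mathbb E|\Pi|\,dz+\frac Cr .$$
The right side tends to zero by (6.2). It also bounds $\mathbb E|Y_r-u_r|(0,2r)$.

Up to an error $O(1/r)$ in $L^1$, the double integral is the $K_r$-average of the stationary integrable field
$$\int\big(k(z-2)\,u+k'(z-2)\,e\times(\Pi e)\big)dz .$$
By the mean ergodic theorem, this average converges in $L^1$ to an invariant vector $U_\infty$. Its third component vanishes, because $u_3=-\operatorname{div}_h\int_{-H}^zu_h$. We have shown that
$$\mathbb E|u_r(0,2r)-U_\infty|\to0. \tag{6.4}$$

*Step 3. Propagation from height $r$ to height $r^2$.* We mollify (6.3). With $\zeta=\operatorname{curl}u_r$,
$$\partial_zu_r=\sum_j\partial_jQ_j+R,\qquad Q_j=u_{r,j}\,\zeta-\partial_j\zeta,$$
$$R=-\zeta\cdot\nabla u_r+\operatorname{curl}\operatorname{div}\big((u\otimes u)_r-u_r\otimes u_r\big).$$
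Let $g^2(y)$ be the average of $|\nabla u|^2$ over the cube of side $2r$ centred at $y$. The commutator in $R$ is unchanged when a constant is added to $u$, as in [4]. Poincaré's inequality therefore gives $|R|\le Cg^2$. We also have $|\nabla u_r|\le Cg$ and $|Q_j|\le C(1+|u_r|)g$.

Set $B=1+|U_\infty|$ and $\Phi(v)=(B^2+|v-U_\infty|^2)^{1/2}-B$. Then $|\Phi'|\le1$ and $|\Phi''(v)|\le C/(1+|v|)$. Hence
$$\Big|\partial_z\Phi(u_r)-\sum_j\partial_j\big(\Phi'(u_r)\cdot Q_j\big)\Big|\le Cg^2 .$$
On taking expectations, the horizontal derivatives disappear. Put $\delta_r=\int_r^\infty d$ and $d_r(z)=\mathbb Eg^2=\frac1{2r}\int_{z-r}^{z+r}d$. Integrating from $2r$ to $z\ge2r$ and using (6.2), we get
$$\mathbb E\Phi(u_r(0,z))\le\mathbb E\Phi(u_r(0,2r))+C\big(\delta_r+\sqrt{\delta_r}+\sqrt{z\,d_r(z)}\big).$$

We now average over $r^2\le z\le2r^2$. The average of $z\,d_r(z)$ is at most $2\delta_r$, and that of $\mathbb E|u-u_r|^2$ is at most $C\delta_r$. With (6.4), the average of $\mathbb E\Phi(u)$ tends to zero. Since $|u-U_\infty|\le\Phi(u)+\sqrt{2B\Phi(u)}$ and $\mathbb EB<\infty$, the convergence stated in Theorem 3 follows.

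*Step 4. The expectation of the limit.* For $0<z<n$, the randomly translated periodic solutions satisfy $\mathbb Eu_3^n=0$ and
$$e\times(\mathbb Eu^n-U)=\partial_z\,\mathbb E\big(\partial_zu_h^n-u_3^nu_h^n\big).$$
Test this with $\psi_Z(z)=\theta(z)(1-\theta(z/Z))/z$, where $2Z<n$. By (6.1) and Hardy's inequality,
$$\Big|\int\psi_Z\,(\mathbb Eu^n-U)\,dz\Big|\le C\int_1^\infty\frac{\mathbb E|\nabla u^n|+\mathbb E|u^n|^2}{z^2}\,dz\le C .$$
The integral on the left is linear in $u^n$, so the bound passes to the limit $n\to\infty$. Divide by $\int\psi_Z\sim\log Z$ and let $Z\to\infty$. By Step 3, we obtain $\mathbb EU_\infty=U$. ∎

## Appendix A: Proof of Lemma 2

In the variable $x_1$, the multipliers $\mu/(k_1^2+\mu^2)$ and $k_1/(k_1^2+\mu^2)$ have kernels of modulus $\frac12e^{-\mu|s|}$. Also, $|k_2|+|k_3|\le C\mu$ when $|k_3|\le1$. Hence
$$|(\mathcal Kg)^\vee(s)|\le C\int e^{-\mu|s-s'|}|\check g(s')|\,ds', \tag{A.1}$$
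$$|(\mathcal K\operatorname{div}G)^\vee(s)|\le C|\check G(s)|+C\int\mu e^{-\mu|s-s'|}|\check G(s')|\,ds' . \tag{A.2}$$

(a) This follows from (A.2), Young's inequality and $\chi_\ell\le\ell^{-1}$.

(b) By (3.3), $\int\chi_\ell(s)e^{-\mu|s-s'|}ds\le C(\ell\mu)^{-1/2}$. Applying the Cauchy–Schwarz inequality in (A.1) gives
$$[\mathcal Kg]_\ell^2\le C\ell^{-1/2}\int_{|k_3|\le1}\mu^{-3/2}|\check g|^2\,ds\,dk_2\,dk_3 .$$
The factor $\mu^{-3/2}\le|k_3|^{-3/4}$ is integrable in $k_3$. Finally, $\int\sup_{k_3}|\check g|^2\,ds\,dk_2\le C\|(1+|z|)g\|_2^2$.

For (c) and (d), we split the integrals in (A.1) and (A.2) into a near part, where $|s-s'|\le\rho(s)/2$, and a far part. In the near part, $\chi_\ell(s)\simeq\chi_\ell(s')$. In the far part, $|s-s'|\ge(\rho(s)+\rho(s'))/5$. By scaling,
$$\|\mu^je^{-\mu D}\|_{L^2(dk_2dk_3)}\le CD^{-j-3/2},\qquad j=0,1. \tag{A.3}$$
We also use $\int\chi_\ell\rho^{-2}\le C\ell^{-2}$.

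(c) The near part contributes at most $C[G]_\ell$, by Schur's test. By (A.3) and the bound $|\check G(s')|\le C\|G(s')\|_1$, the far part has $L^2(dk_2dk_3)$ norm at most
$$C\int\big(\rho(s)+\rho(s')\big)^{-5/2}\|G(s')\|_1ds'\le\frac C{\rho(s)}\int\rho(s')^{-3/2}\|G(s')\|_1ds' .$$
Integrating the square against $\chi_\ell$ proves (c).

(d) The near part has norm at most $C\int_{|s-s'|\le\rho(s)/2}\|f(s')\|_2ds'$. This is $O(L^{3/2})$ for all $s$, and $O(L^{5/2}/\rho(s))$ for $|s|\ge3\ell$. The far part has norm at most
$$C\int_{\alpha L}^\infty(\rho(s)+s')^{-3/2}\frac{L^3}{s'}\,ds'\le\frac{CL^{5/2}}{\rho(s)} .$$
Both parts are bounded by $CL^{3/2}\ell/\rho(s)$, which proves (d). ∎

## Appendix B: Proof of Lemma 5

(a) Multiply (1.1) by $u$, integrate in $z$, and take the mean. By (5.2) and (5.3),
$$\Big\langle\int^z\big(|\nabla u|^2-(e\times U)\cdot u\big)\Big\rangle=-J(z)+o(1).$$
The claim follows from (2.1).

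(c) The gradient $\nabla_hp$ is periodic with zero mean, so $p$ is periodic. Then $J=\langle u_3(p-\langle p\rangle)\rangle$, which tends to zero by (5.2).

(b) We show that $J(z)\to0$. Put $v=u-U$ and $\bar m(z)=m(z/2)$. A superscript $r\ge1$ denotes horizontal convolution with the kernel $K_r$ of Section 6. Let $J_r=\langle\nu^r\cdot\nabla_hp^r\rangle$. By (5.2),
$$|J-J_r|=\big|\big\langle v_3\,\big(p-(p^r)^r\big)\big\rangle\big|\le Cr\,\bar m^2. \tag{B.1}$$

Fix a large $z_0$. For every $z_1>z_0$, integrating $\partial_z\nabla_hp^r$ gives $|\nabla_hp^r(\cdot,z_0)|\le C\bar m(z_1)+Cz_1/r$. Hence $J_r(z_0)\to0$ as $r\to\infty$.

Next, $J_r'=\langle v^r\cdot\nabla p^r\rangle$ by (5.3). We substitute $\nabla p^r$ from the equation. The drift and the Coriolis force do not contribute, so
$$J_r'=\partial_z\big\langle v^r\cdot\big(\partial_zv^r-(v_3v)^r\big)\big\rangle-\langle|\nabla v^r|^2\rangle+\langle\nabla v^r:(v\otimes v)^r\rangle. \tag{B.2}$$

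We claim that
$$|\nabla v^r|\le C\big(\bar m/r+\bar m^2+e^{-z/4}\big). \tag{B.3}$$
This is clear for $\nabla_hv^r$ and for $\partial_zv_3^r=-\operatorname{div}_hv_h^r$. By the horizontal equations and (5.2), the bounded function $\zeta=\partial_z(v_1^r+iv_2^r)$ satisfies
$$|i\zeta-\partial_z^2\zeta|\le C\big(m(z-1)/r+m(z-1)^2\big).$$
Solving this ordinary differential equation on $[z/2+1,\infty)$ proves (B.3).

From (B.2) and (B.3),
$$|J_r(z)-J_r(z_0)|\le C\bar m(z_0)^2+C\int_{z_0}^z\Big(\frac{\bar m^2}{r^2}+\bar m^4+e^{-s/2}\Big)ds .$$
Choose $r=\sqrt z$ and let $z\to\infty$. Since $m$ is nonincreasing and $m^4$ is integrable, $z\bar m(z)^4\to0$. So the right side of (B.1) tends to zero, and so does $r^{-2}\int_{z_0}^z\bar m^2$. Therefore
$$\limsup_{z\to\infty}|J(z)|\le C\bar m(z_0)^2+C\int_{z_0}^\infty\big(\bar m^4+e^{-s/2}\big)ds .$$
Letting $z_0\to\infty$ ends the proof. ∎
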